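\documentclass[11pt]{article}
\usepackage[a4paper,total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Isoperiodic families of Poncelet polygons inscribed in an arbitrary conic: classification of pencils and a sharp bound for the period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of conics is $n$-isoperiodic with a conic $\Gamma$ if its members are inscribed in $n$-gons which are inscribed in $\Gamma$, with one and the same $n$. Such families were known for a circle and a confocal pencil. We classify all isoperiodic tangential pencils, for every smooth conic $\Gamma$ and every $n$. For algebraic families whose projective invariants vary, we prove that the least possible degree is exactly $\frac{n^2}{24}\prod_{\ell\mid n}(1-\ell^{-2})$ for each $n\ge5$. In the Euclidean plane, we find all real conics which are isoperiodic with a confocal family: apart from the known circles, they are the concentric rectangular hyperbolas through the foci and two hyperbolas of eccentricity $2$. We also show that a confocal family cannot have a constant irrational rotation number.

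\emph{AMS subclass:} 14H70, 14H52, 14G35, 37J70, 51N15
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Since Poncelet and Cayley it has been known that the closure of a polygon inscribed in one conic and circumscribed about another is an algebraic condition on the two conics. When one of them moves, the condition is usually met only at isolated moments, and the number of sides changes from one such moment to the next.

Dragovi\'c and Radnovi\'c \cite{DR} discovered exceptions, which they called \emph{isoperiodic families}. They fixed a circle $\Gamma$, let the inscribed conic run through a confocal pencil of central conics, and proved that a common period $n$ can only be $4$ or $6$. Period $4$ occurs exactly when the foci lie on $\Gamma$ or are symmetric with respect to it. Period $6$ occurs exactly when one focus is the centre of $\Gamma$ and the other lies on $\Gamma$. Dragovi\'c and Murad \cite{DM1} then treated a circle and confocal parabolas, where the periods are $3$ and $4$; see also \cite{DM2}, and \cite{DRs} for singular conics.

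Here we remove both restrictions: $\Gamma$ is any smooth conic, and the inscribed conic runs through any irreducible algebraic family. We call a family \emph{rigid} if the projective invariants of the pair of conics stay constant along it, as happens when one conic is moved by automorphisms of $\Gamma$. Our main result is that, for every $n\ge5$, the least degree of a non-rigid $n$-isoperiodic family, taken in tangential coordinates, is
\begin{equation}\label{eq:dn}
d_n=\frac{n^2}{24}\prod_{\ell\mid n,\ \ell\text{ prime}}\Bigl(1-\frac1{\ell^2}\Bigr).
\end{equation}
In degree one, that is for tangential pencils, which include all confocal families, we list all isoperiodic families, rigid or not. The list contains a non-rigid pencil of period $5$, a period which does not occur in \cite{DR,DM1}.

Several ingredients come from earlier work. The relation of Poncelet polygons to modular curves was developed by Barth and Michel \cite{BM} and Hitchin \cite{Hit}. A tangential pencil is a pencil of symmetric biquadratic curves, so it defines a symmetric QRT map; see \cite{Duis}. Tsuda \cite{Tsu} showed by means of rational elliptic surfaces that periodic QRT maps of elliptic pencils have order at most $6$. The case $d=1$ of our lower bound is the counterpart of his result, and counting zeros of the discriminant is a standard method for elliptic surfaces. The recurrences of periods $5$ and $6$ which appear below are the classical ones of Lyness \cite{Lyn}. The construction of extremal families borrows the idea that slopes of chords through torsion points are modular forms of weight one \cite{KM}; compare \cite{BGP}. To our knowledge, the classification, the exact value of the least degree, and the Euclidean results for non-circular $\Gamma$ are new.

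The plan is the following. Section \ref{sec:cayley} puts Cayley's conditions in a convenient form, including the case of tangent conics. In Section \ref{sec:pencils} we determine the isoperiodic pencils with $n\le6$ and the rigid ones with any $n$.

Section \ref{sec:periods} asks which periods are possible in a given degree, and Theorem \ref{th:main} gives the exact answer \eqref{eq:dn} for the least degree. This completes the classification of tangential pencils, Theorem \ref{th:pencils}. Ordinary pencils are treated in Theorem \ref{th:ordinary}.

In Section \ref{sec:confocal} we return to the Euclidean plane. Theorems \ref{th:central} and \ref{th:parabolas} extend the classifications of \cite{DR} and \cite{DM1} from circles to all real conics. Section \ref{sec:rotation} concerns irrational rotation numbers.

\section{Cayley's conditions and the Tate normal form}\label{sec:cayley}

Until Section \ref{sec:confocal} we work in the complex projective plane. We fix a smooth conic $\Gamma$, denote its matrix by the same letter, and write $\Gamma(U,V)=U^T\Gamma V$. A second conic $\C$ is given by the symmetric matrix $B$ of its tangential equation, so that $B$ is proportional to $\C^{-1}$ when $\C$ is smooth. We set
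\begin{equation}\label{eq:inv}
\det(I+\lambda\Gamma B)=1+e_1\lambda+e_2\lambda^2+e_3\lambda^3,
\qquad
a_1=e_1,\quad a_2=e_2-\tfrac14e_1^2,\quad a_3=2e_3.
\end{equation}
Each $a_i$ is a form of degree $i$ in $B$, and $\C$ is smooth if and only if $a_3\ne0$. A degenerate $B$ is a pair of points, $B=\frac12(UV^T+VU^T)$. The eigenvalues of $\Gamma B$ are then $0$ and $\frac12\bigl(\Gamma(U,V)\pm\sqrt{\Gamma(U,U)\Gamma(V,V)}\bigr)$, whence
\begin{equation}\label{eq:pair}
a_1=\Gamma(U,V),\qquad a_2=-\tfrac14\Gamma(U,U)\Gamma(V,V),\qquad a_3=0.
\end{equation}

Choose a projective coordinate on $\Gamma\cong\PP^1$. The line through the points $x,y\in\Gamma$ has coordinates $(1:s:p)$, where $s=x+y$ and $p=xy$. The tangential equation of $\C$ becomes a symmetric biquadratic
\[
\Phi(x,y)=q_0+q_1s+q_2s^2+q_3p+q_4sp+q_5p^2 .
\]
We normalise $\Gamma$ so that $\Gamma^{-1}$ corresponds to $\frac12(s^2-4p)$. Then
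\[
\Gamma B=\begin{pmatrix}-q_3/2&-q_4/2&-q_5\\ q_1&2q_2&q_4\\ -q_0&-q_1/2&-q_3/2\end{pmatrix},
\]
and therefore
\begin{equation}\label{eq:aq}
\begin{aligned}
a_1&=2q_2-q_3,\\
a_2&=q_1q_4-q_0q_5-q_2q_3-q_2^2,\\
a_3&=q_0q_4^2+q_1^2q_5+q_2q_3^2-q_1q_3q_4-4q_0q_2q_5.
\end{aligned}
\end{equation}
M\"obius changes of coordinate with determinant $\pm1$ act on $\Phi$ as on a form of bidegree $(2,2)$ and preserve the $a_i$. A point of the plane is a linear form $\alpha p+\beta s+\gamma$, and it lies on $\Gamma$ if and only if $\beta^2=\alpha\gamma$. The point $x=\infty$ is the constant form $1$.

Poncelet polygons are the sequences $(x_k)$ in which $x_{k-1}$ and $x_{k+1}$ are the two roots of $\Phi(x_k,\cdot)$.

\begin{definition}
Let $n\ge3$. A smooth conic $\C$ is \emph{strictly $n$-inscribed} in $\Gamma$ if a general Poncelet polygon has least period $n$.
\end{definition}

The conics $\Gamma$ and $\C$ are transversal if and only if the cubic $\mu^2=\det(I+\lambda\Gamma B)$ is smooth. In that case Cayley's theorem, in the form given in \cite{GH}, says that $\C$ is strictly $n$-inscribed if and only if the point $(\lambda,\mu)=(0,1)$ has order $n$, the origin being at infinity. The substitution $X=e_3\lambda$, $Y=e_3(\mu-1)-\frac12e_1X$ takes the cubic and the point to
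\begin{equation}\label{eq:tate}
\E:\quad Y^2+a_1XY+a_3Y=X^3+a_2X^2,\qquad T=(0,0).
\end{equation}
The tangent at $T$ is $Y=0$. Thus the only isomorphisms between two such equations which preserve the origin and $T$ are scalings. In other words, the pair $(\E,T)$ and the point $[a_1:a_2:a_3]$ of the weighted projective plane $\PP(1,2,3)$ determine each other.

We have $-T=(0,-a_3)$ and $-2T=(-a_2,0)$, so $T$ has order $3$ if and only if $a_2=0$. Otherwise we put
\begin{equation}\label{eq:ucr}
u=a_3/a_2,\qquad c=u-a_1,\qquad\text{and, if } c\ne0,\qquad r=-a_2/c.
\end{equation}
The line through $T$ and $2T$ is $Y=cX$, and it meets $\E$ again at $-3T=(uc,uc^2)$. Hence $T$ has order $4$ if and only if $c=0$. For $c\neq0$ we get
\begin{equation}\label{eq:multiples}
2T=(rc,\,rc^2),\qquad 3T=\bigl(uc,\,uc(r-u)\bigr).
\end{equation}
So $T$ has order $5$ if and only if $r=u$, and order $6$ if and only if $r=u+c$.

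For tangent conics we use the following known fact; compare \cite{Fla,DRs}.

\begin{lemma}\label{lem:tangent}
A smooth conic $\C$ touches $\Gamma$ at $x=\infty$ if and only if $q_4=q_5=0$, that is, up to a factor,
\begin{equation}\label{eq:tangent}
\Phi=x^2+y^2-2\kappa xy+\beta(x+y)+\gamma,\qquad\kappa\ne-1.
\end{equation}
Then $(a_1,a_2,a_3)=(4+2\kappa,\,1+2\kappa,\,4(1+\kappa)^2)$, and $\C$ is strictly $n$-inscribed if and only if $\kappa=\cos(2\pi k/n)$ with $\gcd(k,n)=1$.
\end{lemma}

\begin{proof}
The tangent to $\Gamma$ at $\infty$ is the line $(0:0:1)$. It touches $\C$ if and only if $q_5=0$, and then the point of contact is $q_3+q_4s$. This gives the first claim. The invariants follow from \eqref{eq:aq}; in particular $a_3=q_2q_3^2\neq0$.

Poncelet polygons satisfy $x_{m+1}+x_{m-1}=2\kappa x_m-\beta$. If $\kappa=1$, then $x_m$ is polynomial in $m$ and has no least period $n\ge3$. Otherwise $x_m=x_*+A\zeta^m+A'\zeta^{-m}$ with $\zeta+\zeta^{-1}=2\kappa$. A general polygon is non-constant, so its least period is the order of $\zeta$.
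\end{proof}

\begin{proposition}\label{prop:Pn}
For $3\le n\le 6$, a smooth conic is strictly $n$-inscribed in $\Gamma$ if and only if $P_n=0$, where
\[
P_3=a_2,\qquad P_4=a_3-a_1a_2,\qquad P_5=a_2^3+a_3P_4,\qquad P_6=P_5+P_4^2.
\]
\end{proposition}

\begin{proof}
If $a_2\ne0$, then $P_4=a_2c$, $P_5=a_2^2(a_2+uc)$ and $P_6=a_2^2(a_2+uc+c^2)$. If $a_2=0$, then $P_4$, $P_5$, $P_6$ are non-zero. This settles the transversal case. For \eqref{eq:tangent} the four expressions equal $1+2\kappa$, $-2\kappa$, $1-2\kappa-4\kappa^2$ and $1-2\kappa$, in agreement with Lemma \ref{lem:tangent}.
\end{proof}

\begin{definition}
A \emph{family} is an irreducible algebraic curve in the space $\PP^5$ of tangential equations whose general member is smooth. Its \emph{degree} is the degree of that curve, and a family of degree one is a \emph{tangential pencil}. A family is \emph{$n$-isoperiodic} with $\Gamma$ if infinitely many of its members are strictly $n$-inscribed in $\Gamma$. It is \emph{rigid} if $[a_1:a_2:a_3]$ is constant along it.
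\end{definition}

For conics transversal to $\Gamma$, simultaneous diagonalisation shows that rigidity means that all the pairs $(\Gamma,\C)$ are projectively equivalent.

\begin{remark}\label{rem:finite}
By Lemma \ref{lem:tangent}, the strictly $n$-inscribed conics which touch $\Gamma$ give only finitely many points of $\PP(1,2,3)$. A non-rigid family therefore contains only finitely many such conics.
\end{remark}

\section{Isoperiodic pencils of conics}\label{sec:pencils}

In this section, a pencil means a tangential pencil. Along a pencil, $a_i$ is a binary form of degree $i$, and the roots of $a_3$ are the degenerate members. For $n\le6$, a pencil is $n$-isoperiodic if and only if $P_n$ vanishes identically on it.

\subsection{Triangles}

For polynomials $f$, $g$ of degree at most $3$, consider the classical B\'ezoutian
\[
\Bez(f,g)=\frac{f(x)g(y)-f(y)g(x)}{x-y}.
\]

\begin{proposition}\label{prop:3}
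A pencil is $3$-isoperiodic if and only if it has the form $\Bez(f,\,g_1+tg_2)$ with fixed $f,g_1,g_2$.
\end{proposition}

\begin{proof}
Let $f_i$, $g_i$ temporarily denote the coefficients of $f$, $g$, and put $p_{ij}=f_ig_j-f_jg_i$. The B\'ezoutian has
\[
(q_0,\dots,q_5)=(p_{10},\,p_{20},\,p_{30},\,p_{21}-p_{30},\,p_{31},\,p_{32}).
\]
This is an invertible linear change of coordinates in $\PP^5$, and it turns $a_2$ into $p_{20}p_{31}-p_{10}p_{32}-p_{30}p_{21}$. So $P_3=0$ is the Klein quadric of two-dimensional spaces of cubics. Each line on it consists of the spaces which contain a fixed vector $f$ and lie in a fixed three-dimensional space.
\end{proof}

When $f$ has three distinct roots in $\PP^1$, these conics are inscribed in a fixed triangle with vertices on $\Gamma$.

\subsection{Quadrangles}

\begin{proposition}\label{prop:4}
A pencil is $4$-isoperiodic if and only if, in a suitable coordinate on $\Gamma$, it lies in one of the nets
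\begin{align}
&q_0+q_2(x^2+y^2)+q_5x^2y^2,\label{eq:A}\\
&q_1(x+y)+q_3xy+q_4xy(x+y),\label{eq:B}\\
&q_0+q_1(x+y)+q_2(x^2+y^2).\label{eq:C}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:inv}, $P_4=2\det(\Gamma B-\frac12e_1I)$. Thus $P_4=0$ says that $M=B-\frac12e_1\Gamma^{-1}$ is singular. The form $M$ depends linearly on $B$:
\[
M=q_0+q_1s+\tfrac14(2q_2+q_3)s^2+2q_2p+q_4sp+q_5p^2 .
\]
By Bertini's theorem, a pencil of singular ternary quadratic forms has a common singular point or a common linear factor.

A common singular point of the forms $M$ is a line of the original plane. If it is a secant, we take it to join $0$ and $\infty$, so that it is $(0:1:0)$. Then $q_1=q_4=2q_2+q_3=0$, which is \eqref{eq:A}. If it is a tangent, we take it to be $(0:0:1)$. Then $q_2=q_4=q_5=0$ and $a_3\equiv0$, which is excluded.

A common linear factor is a point of the original plane. If it is not on $\Gamma$, we take it to be $s$. Then $q_0=q_2=q_5=0$, which is \eqref{eq:B}. If it is on $\Gamma$, we take it to be $x=\infty$. Then $q_4=q_5=2q_2+q_3=0$, which is \eqref{eq:C}.

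Conversely, $M$ is singular on each of the three nets.
\end{proof}

In \eqref{eq:A} we have $x_{k+2}=-x_k$, so the diagonals of all the quadrangles meet at one point. The conics \eqref{eq:B} are inscribed in the triangle formed by two tangents to $\Gamma$ and their chord of contact.

\subsection{Pentagons and hexagons}

The two periods can be treated together. We put $\delta=0$ for $n=5$ and $\delta=1$ for $n=6$.

\begin{lemma}\label{lem:uc}
Let $a_1,a_2,a_3$ be binary forms of degrees $d,2d,3d$, with $a_3\not\equiv0$ and $P_n\equiv0$, where $n\in\{5,6\}$. Then there are binary forms $u,c$ of degree $d$ such that
\begin{equation}\label{eq:56}
a_1=u-c,\qquad a_2=-c(u+\delta c),\qquad a_3=-cu(u+\delta c).
\end{equation}
\end{lemma}

\begin{proof}
We have $a_2\not\equiv0$, so \eqref{eq:ucr} defines rational functions $u$ and $c$. The identity $P_n\equiv0$ reads $a_2+uc+\delta c^2=0$, or $(1+\delta)c^2+a_1c+a_2=0$. Hence $c$ is integral over the polynomial ring, so $c$ and $u=a_1+c$ are polynomials.
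\end{proof}

\begin{theorem}\label{th:56}
For each $n\in\{5,6\}$ there is exactly one non-rigid $n$-isoperiodic pencil, up to automorphisms of $\Gamma$. These pencils are
\begin{align}
&t\,xy+(1+x+y)(1+x)(1+y)=0,&&n=5,\label{eq:L5}\\
&t\,xy+(1+x+y)(x+y+xy)=0,&&n=6.\label{eq:L6}
\end{align}
\end{theorem}

\begin{proof}
The linear forms $u,c$ from Lemma \ref{lem:uc} are independent, since the pencil is not rigid. So its members can be written as $cQ-u\Phi_0$. By \eqref{eq:56}, $\Phi_0$ has invariants $(-1,0,0)$. By \eqref{eq:pair}, it is a pair of points, one of which is on $\Gamma$. We place that point at $\infty$, so that $\Phi_0=\alpha p+\beta s+\gamma$ with $\alpha=-a_1(\Phi_0)=1$. After a translation, $\Phi_0=p+\varepsilon$.

Let $q_i$ be the coefficients of $Q$, and set $c=1$. Formulas \eqref{eq:aq} give
\[
\begin{aligned}
a_1&=u+2q_2-q_3,\\
a_2&=(q_2+\varepsilon q_5)u+a_2(Q),\\
a_3&=q_2u^2+(q_1q_4-2q_2q_3-\varepsilon q_4^2+4\varepsilon q_2q_5)u+a_3(Q).
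\end{aligned}
\]
These must equal $u-1$, $-u-\delta$ and $-u^2-\delta u$. That is equivalent to $q_2=q_3=-1$, $\varepsilon q_5=0$ and
\[
q_1q_4-q_0q_5=2-\delta,\qquad q_1q_4-\varepsilon q_4^2=2-\delta,\qquad q_0q_4^2+q_1^2q_5+q_1q_4+4q_0q_5=1.
\]
If $\varepsilon\ne0$, then $q_5=0$, and the first two equations give $q_4=0$ and $q_1q_4\neq0$, which is impossible. So $\varepsilon=0$, and
\[
q_1q_4=2-\delta,\qquad q_0q_5=0,\qquad q_0q_4^2+q_1^2q_5=\delta-1.
\]
Replacing $x$ by $1/x$ if necessary, we have $q_5=0$. A scaling of $x$ makes $q_4=-1$. Then $q_1=\delta-2$ and $q_0=\delta-1$, that is,
\[
Q=-(1+s)(1-\delta+s+p).
\]
This gives \eqref{eq:L5} and \eqref{eq:L6}, with $t=u/c$. Conversely, the same calculation shows that these pencils satisfy \eqref{eq:56}, so they are non-rigid and $n$-isoperiodic.
\end{proof}

\begin{remark}
By Vi\`ete's formulas, the polygons of \eqref{eq:L5} and \eqref{eq:L6} obey the Lyness recurrences $x_{k+1}x_{k-1}=1+x_k$ and $x_{k+1}x_{k-1}=x_k$ respectively. This is a second proof of their periodicity.
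\end{remark}

\subsection{Rigid pencils}

\begin{lemma}\label{lem:rigid}
A rigid pencil which is not $3$-isoperiodic has $a_i=\alpha_il^i$ for some constants $\alpha_i$ and a linear form $l$. In particular, it has only one degenerate member.
\end{lemma}

\begin{proof}
If $a_1\not\equiv0$, take $l=a_1$. If $a_1\equiv0$, then $a_2^3/a_3^2$ is a constant, which is non-zero since $P_3\not\equiv0$. Hence $a_2$ is a square and $a_3$ a cube of proportional linear forms.
\end{proof}

\begin{proposition}\label{prop:rigid}
For $n\ge5$, a pencil is rigid and $n$-isoperiodic if and only if, in a suitable coordinate, it lies in a net
\begin{equation}\label{eq:net}
q_0+q_1(x+y)+q_2\Bigl(x^2+y^2-2xy\cos\frac{2\pi k}{n}\Bigr),\qquad\gcd(k,n)=1.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rigid}, we can write the pencil as $Q+t\Phi_0$, where $a_i(\Phi_0)=0$ and $a_i(Q+t\Phi_0)$ is independent of $t$. By \eqref{eq:pair}, $\Phi_0$ is a pair of points containing a point of $\Gamma$, which we place at $\infty$. Since $a_1(\Phi_0)=0$, we get $\Phi_0=\beta s+\gamma$. So we may assume $\Phi_0=1$ or $\Phi_0=s$.

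For $\Phi_0=1$, the coefficients of $t$ in $a_2$ and $a_3$ are $-q_5$ and $q_4^2-4q_2q_5$. For $\Phi_0=s$, the coefficient of $t$ in $a_2$ is $q_4$, and that of $t^2$ in $a_3$ is $q_5$. In both cases $q_4=q_5=0$. Thus the members have the form \eqref{eq:tangent} with a common $\kappa$, and Lemma \ref{lem:tangent} gives \eqref{eq:net}. The same lemma gives the converse.
\end{proof}

\section{Which periods can an isoperiodic family have?}\label{sec:periods}

Proposition \ref{prop:rigid} shows that the period of a rigid family is not bounded in terms of its degree. For all other families there is an exact bound.

We use two standard facts about elliptic curves.
\begin{itemize}
\item[(a)] For $n\ge4$, elliptic curves with a point of order $n$ have a fine moduli space. Its smooth compactification $X_1(n)$ is irreducible, and $j\colon X_1(n)\to\PP^1$ has degree $12d_n$, with $d_n$ as in \eqref{eq:dn}; see \cite{DS,KaMa}.
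\item[(b)] Consider a minimal Weierstrass equation over $R=\mathbb C[[\tau]]$, with the usual invariants $c_4$ and $\Delta$, so that $j=c_4^3/\Delta$. Let $E_0$ be the group of points with smooth reduction and $E_1$ the kernel of reduction. The group $E_1$ is torsion-free, so non-zero torsion points have coordinates in $R$. If neither $c_4$ nor $\Delta$ is a unit, then $E_0/E_1\cong(\mathbb C,+)$ and $E_0$ has index at most $4$, so torsion points have order at most $4$; see \cite[Chapter VII]{Sil}.
\end{itemize}

\subsection{The least degree}

\begin{theorem}\label{th:main}
Let $\Gamma$ be a smooth conic and $n\ge5$. Every non-rigid $n$-isoperiodic family has degree at least $d_n$, and there is such a family of degree exactly $d_n$.
\end{theorem}

\begin{proof}
\emph{The lower bound.} Let $S$ be the normalisation of a non-rigid $n$-isoperiodic family of degree $d$, and $L$ the pull-back of $\mathcal O(1)$ to $S$. Then $a_i$ is a section of $L^i$. The invariants $c_4$ and $\Delta$ of \eqref{eq:tate} are sections of $L^4$ and $L^{12}$.

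By Remark \ref{rem:finite}, there are infinitely many members for which $\E$ is smooth and $T$ has order $n$. Hence $\Delta\not\equiv0$, and $T$ has order $n$ over the function field of $S$. This defines a morphism $S\to X_1(n)$. It is non-constant, because $(\E,T)$ determines $[a_1:a_2:a_3]$. By (a), the function $j=c_4^3/\Delta$ on $S$ satisfies
\begin{equation}\label{eq:degj}
12d_n\le\deg j\le\deg L^{12}=12d.
\end{equation}

\emph{The construction.} Consider the net
\begin{equation}\label{eq:plane}
\Phi=c\,xy(x+y)+(c-u)\,xy-r\,(1+x+y),\qquad (r:c:u)\in\PP^2.
\end{equation}
By \eqref{eq:aq}, its invariants are
\begin{equation}\label{eq:planeinv}
a_1=u-c,\qquad a_2=-rc,\qquad a_3=-rcu,
\end{equation}
and these formulas are inverse to \eqref{eq:ucr}.

Write the universal elliptic curve with its point of order $n$, over the function field of $X_1(n)$, in the form \eqref{eq:tate}. Since $n\ge5$, formulas \eqref{eq:ucr} define non-zero functions $r,c,u$, which are unique up to a common factor. We obtain a morphism
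\[
\varphi=(r:c:u)\colon X_1(n)\to\PP^2.
\]
It is birational onto its image, because \eqref{eq:planeinv} recovers $(\E,T)$. The image, regarded as a curve in the net \eqref{eq:plane}, is a non-rigid $n$-isoperiodic family. Its degree is $\deg\varphi^*\mathcal O(1)$.

By \eqref{eq:planeinv}, $c_4$ and $\Delta$ are forms of degrees $4$ and $12$ in $r,c,u$. We claim that they have no common zero on the image of $\varphi$. If so, $j=c_4^3/\Delta$ is a ratio of sections of $\varphi^*\mathcal O(12)$ without common zeros. Then $12\deg\varphi^*\mathcal O(1)=\deg j=12d_n$, and the theorem follows.

To prove the claim, fix a point of $X_1(n)$, and take a minimal Weierstrass equation over its completed local ring $R$:
\[
Y^2+A_1XY+A_3Y=X^3+A_2X^2+A_4X+A_6 .
\]
Since $n\ge5$, (b) shows that $c_4$ or $\Delta$ is a unit. Suppose that a non-vertical line of slope $m$ meets the curve at three torsion points, counted with multiplicity. Their abscissae $X_1,X_2,X_3$ lie in $R$, and
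\[
m^2+A_1m-A_2=X_1+X_2+X_3 .
\]
Therefore $m\in R$.

In particular, the coordinates of $T$ and the slope of the tangent at $T$ lie in $R$. So a translation and a shear over $R$ bring the equation to the form \eqref{eq:tate}, without changing $c_4$ and $\Delta$. For this equation $a_1\in R$. By \eqref{eq:multiples}, $c$ is the slope of the line through $T,2T,-3T$, and $r-u$ is the slope of the line through $T,3T,-4T$. None of these points is the origin, so both slopes lie in $R$. Since $u=a_1+c$, we get $r,c,u\in R$.

One of the forms $c_4$, $\Delta$ in $r,c,u$ is a unit. So $r,c,u$ do not all vanish at the chosen point, their values are homogeneous coordinates of its image under $\varphi$, and that form does not vanish there. This proves the claim.
\end{proof}

\begin{remark}
For $n=5,\dots,12$ we have $d_n=1,1,2,2,3,3,5,4$. The conics \eqref{eq:plane} touch three fixed lines: the tangent at $\infty$ and the chords $\{\infty,0\}$ and $\{0,-1\}$. By the parametrisations in \cite{Kub}, the extremal families for $n=5,6,7,8$ are
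\[
r=u,\qquad r=u+c,\qquad cu=r(r-u),\qquad rc=(2r-u)(r-u).
\]
For example, the point $(r:c:u)=(2:2:1)$ of the third curve gives the heptagon $\infty,\infty,0,-1,-\frac12,-1,0$.
\end{remark}

\begin{remark}
The lower bound persists when $\Gamma$ moves as well. If $\Gamma$, in point coordinates, and $B$ are given by maps $S\to\PP^5$ of degrees $d'$ and $d$, then $a_i$ is a section of the $i$th power of a line bundle of degree $d+d'$. The same proof gives $d+d'\ge d_n$.
\end{remark}

Since $\prod_\ell(1-\ell^{-2})=6/\pi^2$ over all primes, we have $d_n>n^2/(4\pi^2)$.

\begin{corollary}
A non-rigid $n$-isoperiodic family of degree $d$ has $n<2\pi\sqrt d$.
\end{corollary}

\subsection{Tangential and ordinary pencils}

For $d=1$ the corollary gives $n\le6$. Together with Section \ref{sec:pencils}, this yields the complete list.

\begin{theorem}\label{th:pencils}
A tangential pencil is $n$-isoperiodic with a smooth conic $\Gamma$ if and only if, in a suitable coordinate on $\Gamma$, one of the following holds:
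\begin{itemize}
\item $n=3$ and the pencil is $\Bez(f,g_1+tg_2)$;
\item $n=4$ and the pencil lies in one of the nets \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:C};
\item $n=5$ and the pencil is \eqref{eq:L5}, or $n=6$ and the pencil is \eqref{eq:L6};
\item $n\ge5$ and the pencil lies in a net \eqref{eq:net}.
\end{itemize}
In each case all smooth members are strictly $n$-inscribed in $\Gamma$.
\end{theorem}

An ordinary pencil $\C_0+t\C_1$ has, in general, degree $2$ in our sense. One might therefore expect it to allow the periods $7$ and $8$, but it gives no new non-rigid families.

\begin{theorem}\label{th:ordinary}
If an ordinary pencil is non-rigid and $n$-isoperiodic, then $n\in\{3,4\}$ and the pencil contains a double line. In particular, it is also a tangential pencil.
\end{theorem}

\begin{proof}
Let $\det(I+\lambda\Gamma^{-1}\C)=1+f_1\lambda+f_2\lambda^2+f_3\lambda^3$, so that $f_i$ is a binary form of degree $i$ on the pencil. Taking for $B$ a suitable constant multiple of $\adj\C$, we have
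\[
e_1=f_2,\qquad e_2=f_1f_3,\qquad e_3=f_3^2.
\]
At a root of $f_3$ the cubic \eqref{eq:tate} is $(Y+\frac12a_1X)^2=X^3$, so $c_4=\Delta=0$ there. Hence $\deg j<24$. If $n\ge5$, the first inequality in \eqref{eq:degj} gives $d_n<2$. As $d_n$ is an integer by Theorem \ref{th:main}, we get $d_n=1$ and $n\le6$.

Let $n\in\{5,6\}$, and take the quadratic forms $u,c$ from Lemma \ref{lem:uc}. At a root of $uc$ we have $a_3=0$. Hence $f_3=0$ and $0=e_2=\frac14(u-c)^2-c(u+\delta c)$, which forces $u=c=0$. So $u$ and $c$ have the same roots and are proportional, contrary to non-rigidity.

If $n=3$, then $f_2^2=4f_1f_3$, and $f_1\not\equiv0$ by non-rigidity. So $f_2=2lm$ and $f_3=lm^2$, where $l=f_1$ and $m$ is linear. If $n=4$, then $f_2^3-4f_1f_2f_3+8f_3^2=0$. The function $m=2f_3/f_2$ satisfies $f_2=2m(f_1-m)$, so it is a linear form. With $l=f_1-m$, we again have $f_2=2lm$ and $f_3=lm^2$. In both cases $l$ and $m$ are independent, by non-rigidity.

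Now apply \eqref{eq:aq} to the tangential pencil $\Gamma^{-1}\C\Gamma^{-1}$, polar to the given one, whose invariants $e_i$ are the $f_i$. Its member $\Phi_0$ at $m=0$ has $e_1\ne0$ and $e_2=e_3=0$. By \eqref{eq:pair}, it is a pair of points with $\Gamma(U,V)^2=\Gamma(U,U)\Gamma(V,V)\neq0$. These points lie on one tangent to $\Gamma$, and not on $\Gamma$. So we may assume $\Phi_0=s^2+\varepsilon$.

Write the members with $m=1$ as $Q+t\Phi_0$. Then $l=2t+\mathrm{const}$, so both $e_2$ and $a_3$ equal $4t+\mathrm{const}$. By \eqref{eq:aq},
\[
\varepsilon q_5=0,\qquad q_3=-2,\qquad \varepsilon q_4^2=4q_0q_5.
\]
If $\varepsilon\neq0$, then $q_4=q_5=0$. All the polar conics then touch $\Gamma$, hence so do the original ones, contradicting Remark \ref{rem:finite}. Thus $\varepsilon=0$, and the pencil contains a matrix $vv^T$ of rank one. Finally, $(\C_0+tvv^T)^{-1}$ lies in the span of $\C_0^{-1}$ and $(\C_0^{-1}v)(\C_0^{-1}v)^T$.
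\end{proof}

Both periods occur, for the pencils $t+xy(1+x+y)$ and $t+x^2+y^2+x^2y^2$ respectively.

\section{Confocal families and an arbitrary real conic}\label{sec:confocal}

In this section $\Gamma$ is a smooth real conic with real points in the Euclidean plane, whose coordinates we denote by $\xi,\eta$. Let $I_\pm=(1:\pm i:0)$ be the circular points. If $\Gamma$ contains one of them, it contains both and is a circle
\begin{equation}\label{eq:circle}
\xi^2+\eta^2+2g\xi+2h\eta+k=0,\qquad R^2=g^2+h^2-k>0.
\end{equation}

\subsection{Ellipses and hyperbolas}

After a similarity, a confocal family with two distinct foci is
\[
\C(t):\ \frac{\xi^2}{t+1}+\frac{\eta^2}{t}=1,\qquad B=\diag(t+1,\,t,\,-1).
\]
It has three degenerate members: the foci $F_\pm=(\pm1,0)$, the imaginary foci $G_\pm=(0,\pm i)$, and the pair $I_\pm$. The real projective involution
\[
\sigma(\xi,\eta)=(1/\xi,\ \eta/\xi)
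\]
maps $\C(t)$ to $\C(-t/(t+1))$, fixes $F_\pm$, and exchanges the pairs $G_\pm$ and $I_\pm$.

\begin{theorem}\label{th:central}
The family $\C(t)$ is $n$-isoperiodic with $\Gamma$ if and only if either $n=4$ and $\Gamma$ is
\begin{itemize}
\item a circle $\xi^2+\eta^2+2h\eta=1$ through the foci; or
\item a circle $\xi^2+\eta^2+2g\xi+1=0$, with respect to which the foci are symmetric; or
\item a rectangular hyperbola $\xi^2-\eta^2-2h\xi\eta=1$;
\end{itemize}
or $n=6$ and $\Gamma$ is
\begin{itemize}
\item one of the two circles $(\xi\mp1)^2+\eta^2=4$; or
\item one of the two hyperbolas $(\xi\mp1)^2+\eta^2=4\xi^2$.
\end{itemize}
\end{theorem}

\begin{proof}
The list consists of the stated circles and their images under $\sigma$. For the circle \eqref{eq:circle} we calculate
\[
a_1=2t+1-k,\qquad a_2=R^2t+g^2-\tfrac14(1+k)^2,\qquad a_3=2R^2t(t+1).
\]
Thus $P_4\equiv0$ when $(g,k)=(0,-1)$ or $(h,k)=(0,1)$. When $(g,h,k)=(\mp1,0,-3)$, relations \eqref{eq:56} hold with $\delta=1$, $u=2t+2$, $c=-2$. Hence all the listed conics have the stated property.

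Conversely, suppose that the family is $n$-isoperiodic. The pencils in \eqref{eq:net} have one degenerate member, and \eqref{eq:L5} has two. By Theorem \ref{th:pencils}, either $n\in\{3,4\}$, or $n=6$ and the family is equivalent to \eqref{eq:L6}.

\emph{Case 1: $n=3$.} Since $a_2\equiv0$, formula \eqref{eq:pair} shows that $\Gamma$ meets each of the three pairs. Being real, it contains $I_\pm$, $G_\pm$ and one focus. But either focus is collinear with $G_+$ and one of $I_\pm$, which is impossible on a smooth conic.

\emph{Case 2: $n=4$.} The form $a_3=a_1a_2$ has three simple roots. So $a_2$ vanishes at two of the pairs and $a_1$ at the third. By \eqref{eq:pair}, $\Gamma$ meets two of the pairs, and the points of the third are conjugate with respect to $\Gamma$. Applying $\sigma$ if necessary, we may assume that $I_\pm$ is one of the first two pairs, so $\Gamma$ is \eqref{eq:circle}. If it contains $G_\pm$, then $h=0$ and $k=1$. Otherwise it contains a focus, and $G_\pm$ are conjugate. The latter condition gives $k=-1$, and the former then gives $g=0$.

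\emph{Case 3: $n=6$.} The degenerate members of \eqref{eq:L6} are
\[
p,\qquad s(1+s+p),\qquad (1+s)(s+p).
\]
The first consists of the points $0$ and $\infty$ of $\Gamma$. The second has exactly one point on $\Gamma$, so it must be the pair $F_\pm$. Its other point $s$ is the pole of the chord $\{0,\infty\}$. Applying $\sigma$ if necessary, we may assume that the first pair is $I_\pm$. Then $\Gamma$ is a circle which has one focus as its centre and passes through the other.
\end{proof}

\begin{remark}
The circles in Theorem \ref{th:central} are those of \cite{DR}. Each hyperbola for $n=6$ has eccentricity $2$, has one of the points $F_\pm$ as a focus, passes through the other, and has their perpendicular bisector as a directrix. It is the hyperbola used by Pappus to trisect an angle.
\end{remark}

\subsection{Parabolas and concentric circles}

For the two remaining kinds of confocal families, isoperiodicity forces $\Gamma$ to be a circle. The circles themselves were found in \cite{DM1} and \cite{DR}.

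\begin{theorem}\label{th:parabolas}
A family of parabolas with a common focus $O$ and a common axis is $n$-isoperiodic with $\Gamma$ if and only if either $n=3$ and $\Gamma$ is a circle through $O$, or $n=4$ and $\Gamma$ is a circle centred at $O$. The family of circles centred at $O$ is $n$-isoperiodic with $\Gamma$ if and only if $n=4$ and $\Gamma$ is a circle through $O$.
\end{theorem}

\begin{proof}
With $O$ at the origin, the two families are
\[
B=\begin{pmatrix}t&0&1\\0&t&0\\1&0&0\end{pmatrix}
\qquad\text{and}\qquad B=\diag(t,t,-1).
\]
Each has exactly two degenerate members, which excludes \eqref{eq:net} and \eqref{eq:L6}. The double root of $a_3$ is the pair $I_\pm$ for the parabolas, and the doubled point $O$ for the circles. In \eqref{eq:L5} it is the pair $(1+s)(1+s+p)$ of distinct points, exactly one of which is on $\Gamma$. So \eqref{eq:L5} is excluded too, and $n\in\{3,4\}$. Thus $a_2\equiv0$ or $a_3=a_1a_2$. As $a_1$ is linear, in both cases $a_2$ vanishes at the double root of $a_3$.

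For the parabolas, this means that $\Gamma$ is a circle \eqref{eq:circle}. Then $(a_1,a_2,a_3)=(2t+2g,\,-k,\,2R^2t)$, so $P_3=-k$ and $P_4=2(g^2+h^2)t+2gk$. The first claim follows.

For the circles, it means that $O\in\Gamma$, so that $a_1$ also vanishes at $t=0$. Hence, in both cases, $a_2$ vanishes at the remaining root $I_\pm$, and $\Gamma$ is a circle through $O$. Then $(a_1,a_2,a_3)=(2t,\,R^2t,\,2R^2t^2)$, which gives $n=4$.
\end{proof}

\begin{remark}
Period $5$ is absent from the Euclidean plane only because $I_\pm$ are not real. If the real pair $(1+s)(1+s+p)$ is taken as the absolute, then \eqref{eq:L5} is a $5$-isoperiodic family of confocal parabolas in the Minkowski plane.
\end{remark}

\section{View towards irrational rotation numbers}\label{sec:rotation}

For a transversal pair of real conics, the curve $\E$ and the point $T$ are real. Write $\E=\mathbb C/(\mathbb Z\omega_1+\mathbb Z\omega_2)$, where $\omega_1$ is the real period, and represent $T$ by
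\[
z=\rho\,\omega_1+\rho'\omega_2,\qquad\rho,\rho'\in\mathbb R.
\]
Since $T$ is real, $2\rho'\in\mathbb Z$. We call $\rho$ the \emph{rotation number} of the pair; for nested ellipses it is the usual one, up to sign. Along an arc of transversal pairs, we choose all these quantities continuously.

We use Manin's theorem of the kernel \cite{Man}, in the following form (see also \cite{CMZ}). \emph{Consider an elliptic curve with non-constant $j$-invariant over the function field of a complex curve. If the elliptic logarithm of a point is locally a linear combination of the periods with constant coefficients, then the point is torsion.}

\begin{proposition}\label{prop:rotation}
If the rotation number is constant along a real arc of a non-rigid family, then it is rational and the family is isoperiodic.
\end{proposition}

\begin{proof}
Along the arc, $\rho'$ is constant as well. The functions $z,\omega_1,\omega_2$ are locally holomorphic in the parameter, so $z=\rho\omega_1+\rho'\omega_2$ holds, with the same constants, in a complex neighbourhood. If $j$ were constant, then $\omega_2/\omega_1$ and the pair $(\E,T)$ would be constant, and the family would be rigid. So Manin's theorem applies, and $T$ is torsion. Its order is at least $3$, since $a_3\not\equiv0$.
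\end{proof}

\begin{corollary}
Let a confocal family and a real conic $\Gamma$ be given, other than those listed in Theorems \ref{th:central} and \ref{th:parabolas}. On every parameter interval where the members are smooth and transversal to $\Gamma$, the rotation number is non-constant. The members admitting closed Poncelet polygons are dense in that interval, and each period occurs only finitely many times.
\end{corollary}

\begin{proof}
The family is not isoperiodic, which gives the last claim. It has at least two degenerate members, so it is not rigid, by Lemma \ref{lem:rigid}. By Proposition \ref{prop:rotation}, the continuous function $\rho$ is non-constant on every subinterval. Hence it takes rational values on a dense set, and $T$ is torsion there.
\end{proof}

\end{document}
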